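\documentclass[fleqn,reqno,11pt,a4paper]{amsart}

\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\diverg}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\term}[1]{\textbf{#1}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[A Short Proof of Weak-Strong Uniqueness]{A Short Proof of Weak-Strong Uniqueness for Measure-Valued Solutions of Compressible Fluid Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gwiazda, \'Swierczewska-Gwiazda and Wiedemann showed that an admissible measure-valued solution of the isentropic Euler equations, or of the Savage-Hutter system, agrees with any strong solution that has the same data. We give a short proof of their theorem. The balance laws are tested once, against a quadratic polynomial in the velocity. The chain rule then shows that the resulting integrand has a sign and vanishes only on the strong solution.
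\end{abstract}

\maketitle

\section{Introduction}

Approximate solutions of the equations of inviscid flow may oscillate and concentrate. Their limit is then described by a family of probability measures together with a concentration measure, and the equations survive as relations between moments. Such measure-valued solutions go back to DiPerna~\cite{DiP85} and to DiPerna and Majda~\cite{DM}. They were constructed for compressible flow by Neustupa~\cite{Neu}, and for avalanche flow by Gwiazda~\cite{Gw}.

Since only a few moments are constrained, it is not evident that this notion determines anything. Weak-strong uniqueness says that it does: while a strong solution exists, it is the only measure-valued solution with its data that obeys the energy inequality. Brenier, De Lellis and Sz\'ekelyhidi~\cite{BDS} proved this for the incompressible Euler equations and, in the absence of concentrations, for hyperbolic systems with a convex entropy; see also~\cite{DST}.

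This note concerns the isentropic Euler equations
\begin{equation}\label{euler}
\begin{aligned}
\partial_th+\diverg(hu)&=0,\\
\partial_t(hu)+\diverg(hu\otimes u)+\nabla(\kappa h^\gamma)&=hG,
\end{aligned}
\end{equation}
with $\kappa>0$ and $\gamma>1$, and the Savage-Hutter system
\begin{equation}\label{savhut}
\begin{aligned}
\partial_th+\diverg(hu)&=0,\\
\partial_t(hu)+\diverg(hu\otimes u)+\nabla(ah^2)&\in h\,(f-dB(u)),
\end{aligned}
\end{equation}
with $a,d>0$. The forces $G$ and $f$ are given, and $B(u)=\{b:|b|\leq1,\ b\cdot u=|u|\}$ is the subdifferential of $|u|$. Both systems are posed on the torus $\T^n$, $n\geq1$. We reprove the main result of Gwiazda, \'Swierczewska-Gwiazda and Wiedemann~\cite{GSW} (see Theorems~\ref{Ethm} and~\ref{SHthm} for the precise statements).

\begin{theorem}\label{main}
Suppose that $H\in W^{1,\infty}([0,T]\times\T^n)$ and $U\in C^1([0,T]\times\T^n)$ solve \eqref{euler} or \eqref{savhut}, and that $H\geq c>0$. Then $(H,U)$ is the only admissible measure-valued solution of that system with initial data $(H,U)|_{t=0}$.
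\end{theorem}

The proof in~\cite{GSW} uses the relative energy method of Dafermos~\cite{Daf} and DiPerna~\cite{DiP79}. One defines a distance between the two solutions at almost every time and derives an inequality for its evolution. One then rearranges the right-hand side until it can be bounded by the distance, and applies Gronwall's lemma. The later treatments in~\cite{Wie,FGJ,GKS,EL} follow the same plan, for various classes of solutions and systems.

Here the three balance laws are instead combined into a single inequality on space-time. Mass, momentum and kinetic energy are the moments of $1$, $v$ and $\frac12|v|^2$, so testing all three laws amounts to choosing one quadratic polynomial in a velocity variable $v$. We choose
\begin{equation*}
\chi(t,x,v)=w(t)\Big(\tfrac12|v-U|^2-\Theta\Big),
\end{equation*}
where $\Theta$ is the enthalpy of the strong solution and $w$ is a decreasing weight. The inequality involves $\chi$ through $(\partial_t+v\cdot\nabla)\chi$. When the derivative of the bracket is expanded about $v=U$, its constant and linear coefficients are given by the two equations for $(H,U)$. This one identity, \eqref{chain} below, replaces the successive rearrangements of integrals in~\cite[Section~4.2]{GSW} and~\cite[Section~2]{Wie}, and it accounts for oscillations, concentrations and vacuum together. What remains is to read off a sign. There is no evolution inequality and no remainder to estimate, and we need neither Gronwall's lemma nor a disintegration of the concentration measure. Friction costs two applications of the Cauchy-Schwarz inequality.

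The ingredients have precedents, and it is their combination into a short direct proof that we offer. The coefficients of $\chi$ are the classical entropy variables of~\cite{Daf,DiP79}, the final integrand is a weighted sum of the relative energy and the relative flux, and $w$ plays the part of Gronwall's integrating factor. Working with $|v-U|^2$ in phase space is the modulated energy idea of Brenier~\cite{Bre00}, and $\Theta-\frac12|v-U|^2$ appears in the equilibria of kinetic models for isentropic gases~\cite{BV}. Closest in spirit is Brenier's duality scheme~\cite{Bre18}, in which one test function shows that a smooth solution minimises the time integral of the energy over a short interval. Vorotnikov~\cite{Vor25} removed the restriction to short intervals with weights such as our $w$, and has applied the scheme to barotropic fluids~\cite{Vor26}. We use none of these results: the proof below is self-contained.

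The argument also covers Lipschitz velocities (Remark~\ref{lip}). The second theorem of~\cite{GSW}, on the momentum at large times, is independent of Theorem~\ref{main} and is not discussed here.

\section{Notation}

We write $Q=[0,T]\times\T^n$. The operators $\nabla$ and $\diverg$ act in $x$, and $I$ is the identity matrix. An integrable function on $Q$ is identified with the measure that has it as Lebesgue density, so that $\int_Q$ applies to both. The integral of $g$ against a probability measure $\nu$ is $\langle g,\nu\rangle$.

To mollify a Lipschitz function on $Q$, we first extend it constantly in time beyond $0$ and $T$. The mollifications converge uniformly, and their first derivatives are uniformly bounded and converge almost everywhere.

\section{Generalised Young Measures}

We use the framework of~\cite{AB} in the form adopted in~\cite{GSW}; only the definitions are needed. A \term{generalised Young measure} $(\nu,m,\nu^\infty)$ consists of a measurable family of probability measures $\nu_{t,x}$ on $[0,\infty)\times\R^n$, a finite measure $m\geq0$ on $Q$, and an $m$-measurable family of probability measures $\nu^\infty_{t,x}$ on
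\begin{equation*}
\mathbb{S}^+=\{(\beta_1,\beta')\in[0,\infty)\times\R^n:\ \beta_1^{2\gamma}+|\beta'|^4=1\}.
\end{equation*}
The variables $(\lambda_1,\lambda')$ of $\nu$ stand for $(h,\sqrt h\,u)$. The relevant moments are
\begin{equation*}
\begin{aligned}
&\bar h=\langle\lambda_1,\nu\rangle,\qquad
\overline{hu}=\langle\sqrt{\lambda_1}\,\lambda',\nu\rangle,\qquad
\overline{h|u|}=\langle\sqrt{\lambda_1}\,|\lambda'|,\nu\rangle,\\
&\overline{hu\otimes u}=\langle\lambda'\otimes\lambda',\nu\rangle+\langle\beta'\otimes\beta',\nu^\infty\rangle m,\qquad
\overline{h^\gamma}=\langle\lambda_1^\gamma,\nu\rangle+\langle\beta_1^\gamma,\nu^\infty\rangle m,
\end{aligned}
\end{equation*}
and $\overline{h|u|^2}$, the trace of $\overline{hu\otimes u}$. We always assume finite energy, meaning that $\overline{h|u|^2}$ and $\overline{h^\gamma}$ are finite measures on $Q$. The three moments in the first line then belong to $L^1(Q)$.

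Let $q(v)=q_0+q_1\cdot v+v\cdot q_2v$ be a polynomial whose coefficients are functions on $Q$, with $q_0,q_1\in L^\infty$ and $q_2$ continuous. We set
\begin{equation*}
\overline{hq}:=q_0\bar h+q_1\cdot\overline{hu}+q_2:\overline{hu\otimes u}.
\end{equation*}
This is linear in $q$, and is unaffected by changing $q_0$ and $q_1$ on a Lebesgue null set. For a continuous matrix field $A$ and a continuous vector field $U$, multiplying out shows that $q=(v-U)\cdot A(v-U)$ gives
\begin{equation}\label{square}
\overline{hq}=\big\langle(\lambda'-\sqrt{\lambda_1}U)\cdot A(\lambda'-\sqrt{\lambda_1}U),\nu\big\rangle+\langle\beta'\cdot A\beta',\nu^\infty\rangle m.
\end{equation}

\section{Weak-Strong Uniqueness for the Compressible Euler Equations}\label{Euler}

\subsection{Measure-Valued Solutions}

So that one proof serves both systems, we give names to the force density and to its power. Let $F\in L^1(Q;\R^n)$ and $W\in L^1(Q)$. A generalised Young measure is a \term{measure-valued solution} with force $F$ and initial data $(h_0,u_0)$ if
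\begin{gather}
\int_Q\Big(\partial_t\psi\,\bar h+\nabla\psi\cdot\overline{hu}\Big)+\int_{\T^n}\psi(0)\,h_0=0,\label{mass}\\
\int_Q\Big(\partial_t\phi\cdot\overline{hu}+\nabla\phi:\overline{hu\otimes u}+\kappa\diverg\phi\,\overline{h^\gamma}+\phi\cdot F\Big)+\int_{\T^n}\phi(0)\cdot h_0u_0=0\label{momentum}
\end{gather}
for all $\psi\in C^1(Q)$ and $\phi\in C^1(Q;\R^n)$ that vanish at $t=T$. It is \term{admissible} with power $W$ if
\begin{equation}\label{energy}
\int_Q\Big(w'\big(\tfrac12\overline{h|u|^2}+\tfrac{\kappa}{\gamma-1}\overline{h^\gamma}\big)+wW\Big)+w(0)E_0\geq0
\end{equation}
for every non-increasing $w\in C^1([0,T])$ with $w(T)=0$, where $E_0=\int_{\T^n}\big(\frac12h_0|u_0|^2+\frac{\kappa}{\gamma-1}h_0^\gamma\big)$. For the system \eqref{euler} one takes
\begin{equation}\label{Eforce}
F=\bar hG,\qquad W=G\cdot\overline{hu}.
\end{equation}

\begin{remark}\label{same}
The admissible solutions of~\cite{GSW} belong to this class.\footnote{We read the definitions in the arXiv version of~\cite{GSW} with their misprints corrected as the equations dictate. These concern the sign of the force in the weak Euler momentum equation and, for \eqref{savhut}, the factor $a$ in $E_0$ and the factors in the power of the force.} Their weak formulation is stated on every interval $[0,\tau]$, and \eqref{mass}, \eqref{momentum} are the case $\tau=T$. Their total energy $E(t)$ satisfies $E(t)\leq E_0+\int_0^t\int_{\T^n}W$ for almost every $t$. Multiplying this by $-w'\geq0$ and integrating over $[0,T]$ gives \eqref{energy}.
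\end{remark}

\subsection{Weak-Strong Uniqueness}

\begin{theorem}\label{Ethm}
Let $H\in W^{1,\infty}(Q)$ and $U\in C^1(Q;\R^n)$ solve \eqref{euler}, with $H\geq c>0$ and initial data $(h_0,u_0)$. Let $(\nu,m,\nu^\infty)$ be an admissible measure-valued solution with the same data, whose force and power satisfy
\begin{equation}\label{sign}
W-F\cdot U\leq G\cdot(\overline{hu}-\bar hU)\quad\text{a.e.\ in $Q$}.
\end{equation}
Then $m=0$, and $\nu_{t,x}=\delta_{(H,\sqrt HU)(t,x)}$ for almost every $(t,x)\in Q$.
\end{theorem}

The choice \eqref{Eforce} satisfies \eqref{sign} with equality, so this contains Theorem~\ref{main} for the Euler equations.

\begin{proof}
Put $D=\partial_t+U\cdot\nabla$ and $\Theta=\frac{\kappa\gamma}{\gamma-1}H^{\gamma-1}$. Since $H\geq c$, the function $\Theta$ is Lipschitz, and \eqref{euler} gives, almost everywhere,
\begin{equation}\label{strong}
D\Theta=-(\gamma-1)\Theta\diverg U,\qquad DU+\nabla\Theta=G.
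\end{equation}
In particular $G$ is bounded. Let $w(t)=e^{-Kt}-e^{-KT}$, so that $w'<0$ and $0\leq w\leq-w'/K$. Fix $K$ so large that
\begin{equation*}
A:=w\nabla U-\tfrac12w'I\qquad\text{and}\qquad\alpha:=\kappa\Big(w\diverg U-\frac{w'}{\gamma-1}\Big)
\end{equation*}
satisfy $\xi\cdot A\xi>0$ for $\xi\neq0$ and $\alpha>0$, everywhere in $Q$.

Define $\psi=w(\frac12|U|^2-\Theta)$ and $\phi=-wU$, so that
\begin{equation*}
\chi:=\psi+\phi\cdot v+\tfrac12w|v|^2=w\big(\tfrac12|v-U|^2-\Theta\big).
\end{equation*}
Although $\psi$ is only Lipschitz, it may be used in \eqref{mass}: mollify $\Theta$ and apply dominated convergence. Now add \eqref{mass}, \eqref{momentum} and \eqref{energy}. The moments $\bar h$, $\overline{hu}$ and $\overline{hu\otimes u}$ combine to $\overline{hq}$, where
\begin{equation*}
q=\partial_t\psi+(\nabla\psi+\partial_t\phi)\cdot v+v\cdot\big(\nabla\phi+\tfrac12w'I\big)v=(\partial_t+v\cdot\nabla)\chi.
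\end{equation*}
The coefficient of $\overline{h^\gamma}$ is $-\alpha$. The initial terms add up to $\int_{\T^n}\big(h_0\chi(0,x,u_0)+\frac{\kappa w(0)}{\gamma-1}h_0^\gamma\big)=-\kappa w(0)\int_{\T^n}h_0^\gamma$. Hence
\begin{equation}\label{sum}
\int_Q\Big(\overline{hq}-\alpha\overline{h^\gamma}+w(W-F\cdot U)\Big)\geq\kappa w(0)\int_{\T^n}h_0^\gamma=(\gamma-1)\int_Q\alpha H^\gamma.
\end{equation}
The last equality is the integral over $Q$ of $\kappa\partial_t(wH^\gamma)+\kappa\diverg(wH^\gamma U)=-(\gamma-1)\alpha H^\gamma$, which follows from $DH=-H\diverg U$.

To evaluate $q$, write $z=v-U$, so that $\partial_t+v\cdot\nabla=D+z\cdot\nabla$. For fixed $v$, the chain rule gives
\begin{equation}\label{chain}
(\partial_t+v\cdot\nabla)\big(\tfrac12|v-U|^2-\Theta\big)=-D\Theta-(DU+\nabla\Theta)\cdot z-z\cdot(\nabla U)z.
\end{equation}
By \eqref{strong}, therefore,
\begin{equation*}
q=\alpha\gamma H^{\gamma-1}-wG\cdot z-z\cdot Az.
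\end{equation*}
Insert this into \eqref{sum}. The force terms $w\big(W-F\cdot U-G\cdot(\overline{hu}-\bar hU)\big)$ are non-positive by \eqref{sign} and may be dropped. By \eqref{square}, what is left reads
\begin{equation}\label{final}
\begin{aligned}
\int_Q\Big\langle(\lambda'-\sqrt{\lambda_1}U)\cdot A(\lambda'-\sqrt{\lambda_1}U)+\alpha\big(\lambda_1^\gamma-\gamma H^{\gamma-1}\lambda_1+(\gamma-1)H^\gamma\big),\nu\Big\rangle\,dx\,dt&\\
+\int_Q\big\langle\beta'\cdot A\beta'+\alpha\beta_1^\gamma,\nu^\infty\big\rangle\,dm&\leq0.
\end{aligned}
\end{equation}
The factor of $\alpha$ in the first line is the height of the strictly convex function $\lambda_1^\gamma$ above its tangent at $H$. So the function paired with $\nu$ is positive except at $(\lambda_1,\lambda')=(H,\sqrt HU)$, where it is zero. The function paired with $\nu^\infty$ is positive on all of $\mathbb{S}^+$. Both integrals must therefore vanish, which is the assertion.
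\end{proof}

\begin{remark}\label{lip}
Theorem~\ref{Ethm} remains true if $U$ is merely Lipschitz. (This extension is announced in~\cite{GSW}; for the unforced Euler equations see also~\cite{FGJ}.) Form $\psi$ and $\phi$ from mollifications of both $U$ and $\Theta$. For one fixed large $K$, the corresponding $A_\epsilon$ and $\alpha_\epsilon$ are positive uniformly in $\epsilon$. When \eqref{mass}--\eqref{energy} are added, the terms containing $m$ contribute
\begin{equation*}
-\int_Q\langle\beta'\cdot A_\epsilon\beta'+\alpha_\epsilon\beta_1^\gamma,\nu^\infty\rangle\,dm\leq-\eta\,m(Q),
\end{equation*}
with $\eta>0$ independent of $\epsilon$. All other terms converge by dominated convergence. The rest of the computation is needed only Lebesgue almost everywhere, and it yields \eqref{final} with $\eta\,m(Q)$ in place of the second integral.
\end{remark}

\section{Savage-Hutter System}

\subsection{Measure-Valued Solutions}

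Take $\gamma=2$ and $\kappa=a$. By an \term{admissible measure-valued solution} of \eqref{savhut} we mean one in the sense of Section~\ref{Euler} whose force and power satisfy
\begin{equation}\label{SHforce}
|F-\bar hf|\leq d\bar h,\qquad W=f\cdot\overline{hu}-d\,\overline{h|u|}.
\end{equation}

This includes the solutions considered in~\cite{GSW}, whose definition comes from~\cite{Gw}. There the graph of the friction law is parametrised by a variable $\zeta\in\R^n$: each $\zeta$ determines $\lambda'$ and $\sigma\in B(\lambda')$ through $\zeta=\lambda'+d\sigma-f$. The unknown is a probability measure $\mu_{t,x}$ in the variables $(\lambda_1,\zeta)$, the measure $\nu_{t,x}$ is its image under $(\lambda_1,\zeta)\mapsto(\lambda_1,\lambda')$, and
\begin{equation*}
F=\langle\lambda_1(f-d\sigma),\mu\rangle,\qquad W=\langle\sqrt{\lambda_1}\,(f-d\sigma)\cdot\lambda',\mu\rangle.
\end{equation*}
Since $|\sigma|\leq1$ and $\sigma\cdot\lambda'=|\lambda'|$, these satisfy \eqref{SHforce}. The balance laws are compared as in Remark~\ref{same}.

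\subsection{Weak-Strong Uniqueness}

\begin{theorem}\label{SHthm}
Let $H\in W^{1,\infty}(Q)$ and $U\in C^1(Q;\R^n)$ solve \eqref{savhut}, with $H\geq c>0$. Then every admissible measure-valued solution of \eqref{savhut} with the same initial data has $m=0$, and $\nu_{t,x}=\delta_{(H,\sqrt HU)(t,x)}$ for almost every $(t,x)\in Q$.
\end{theorem}

\begin{proof}
The pair $(H,U)$ solves \eqref{euler} with $\gamma=2$, $\kappa=a$ and $G=f-db$, where $|b|\leq1$ and $b\cdot U=|U|$ almost everywhere. By \eqref{SHforce} and the Cauchy-Schwarz inequality,
\begin{equation*}
W-G\cdot\overline{hu}=d\big(b\cdot\overline{hu}-\overline{h|u|}\big)\leq0,\qquad
(\bar hG-F)\cdot U=(\bar hf-F)\cdot U-d\bar h|U|\leq0.
\end{equation*}
The sum of these inequalities is \eqref{sign}, so Theorem~\ref{Ethm} applies.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\end{document}
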